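\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ilim}{\varprojlim}
\newcommand{\ol}{\overline}
\newcommand{\bsr}{\operatorname{bsr}}
\newcommand{\M}{\mathcal M}
\newcommand{\row}[1]{\mathbf{#1}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exem}[lem]{Example}

\begin{document}

\title{Short Proofs for Inverse Limits of Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Bass rank, Exchange ring, Inverse limit, $QB$-ring}

\begin{abstract}
Short, self-contained proofs are given of the theorem of Pedersen and
Perera that exchange rings, rings of Bass stable rank at most $d$ and
$QB$-rings form classes closed under surjective inverse limits. In each
case a solution of the defining equations is lifted from a quotient by a
single application of the defining property.
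\end{abstract}

\maketitle

\section*{Introduction}

Let $(R_n)$ be a sequence of rings, linked by surjective morphisms
$\pi_n\colon R_n\to R_{n-1}$ for $n\ge2$. Its \emph{surjective inverse
limit} $R=\ilim R_n$ is the subring of $\prod R_n$ formed by the
\emph{strings}, that is, the elements $x=(x_n)$ with
$\pi_n(x_n)=x_{n-1}$. The coordinate maps $\rho_n\colon R\to R_n$ are
then surjective too. The main result of Pedersen and Perera
\cite[Theorems 1.4, 2.3 and 3.3]{pp} says that $R$ inherits from the
rings $R_n$ each of three properties: being an exchange ring, having
Bass stable rank at most $d$, and being a $QB$-ring.

Each property asserts that certain equations are solvable. As in
\cite{pp}, the whole problem is therefore to lift a \emph{prescribed}
solution from $R_{n-1}$ to $R_n$. We take an arbitrary lift, build an
auxiliary element or row from it, and apply the defining property of
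$R_n$ once to that. An explicit formula then gives the required lift.

We treat exchange rings in Section 1, the stable rank in Section 2 and
$QB$-rings in Section 3. The proofs use only the definitions, and they
also cover rings without unit. Section 4 is an independent supplement on
the application in \cite{pp} to multiplier rings of inverse limits.

The closest earlier proofs known to us are the original ones; the recent
paper \cite[Theorem 5.2]{agopp} still refers to \cite{pp} for exchange
rings. The exchange argument in \cite{pp} lifts two idempotents, invokes
\cite[Lemma 2.1]{ara} twice, and then adapts the proof of Ara's
extension theorem, passing through a corner ring. The $QB$ argument
rests on the lifting theorem \cite[Proposition 7.1]{app1}, the theory of
$QB$-corners, and \cite[Lemmas 1.4, 1.5 and Theorem 1.6]{app3}. None of
this is needed below. For the stable rank the gain is smaller: our proof
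is a trimmed form of \cite[Lemmas 2.1 and 2.2]{pp}.

Several ingredients are borrowed. The normalized exchange equations are
those of \cite[Lemma 1.3]{pp}, and applying the exchange property to a
lift of an idempotent is Nicholson's method of lifting idempotents
\cite{nic}. Lemmas \ref{partial} and \ref{quasi} are known, and are
reproved in a few lines. In Lemma \ref{core} we first perturb a
candidate for the quasi-inverse and then pass to a partial inverse of
the result. This idea appears in
\cite[Lemma 3.5 and Proposition 7.1]{app1} and
\cite[Proposition 2.2]{app3}. What we add is the choice of auxiliary
elements that makes these devices solve the full lifting problems.

Throughout Sections 1--3, when a surjective morphism $\pi\colon R\to S$
is under discussion, $I$ denotes its kernel and $\equiv$ denotes
congruence modulo $I$.

\section{Exchange Rings}

For any ring $R$ let $R^+=R\oplus\mathbb Z$ be its unitization, and
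extend morphisms by $1\mapsto1$. Following \cite{ara}, we call $R$ an
\emph{exchange ring} if for every $x$ in $R$ there is an idempotent
$e\in xR$ with $1-e\in(1-x)(1+R)$. The last requirement says that
$e=x+z-xz$ for some $z$ in $R$, so for unital rings this is the familiar
condition from \cite{nic}.

By an \emph{exchange pair} for $x$ we mean a pair $(r,s)$ in
$R\times(1+R)$ such that, with $e=xr$,
\[
1-e=(1-x)s,\qquad re=r,\qquad se=0.
\]
Here $e$ is idempotent, because $e^2=xre=xr$. Conversely, if $e=xr$ is
idempotent and $1-e=(1-x)s$, where $r\in R$ and $s\in1+R$, then
$(re,s(1-e))$ is an exchange pair for $x$. Thus $R$ is an exchange ring
exactly when each of its elements has an exchange pair.

\begin{lem}\label{exlift}
Let $\pi\colon R\to S$ be a surjective morphism, where $R$ is an
exchange ring, and let $x\in R$. Every exchange pair for $\pi(x)$ lifts
to an exchange pair for $x$.
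\end{lem}

\begin{proof}
Take any lift $(r,s)$ in $R\times(1+R)$. The error $t=1-xr-(1-x)s$ lies
in $I$, and after adding $t$ to both $r$ and $s$ we have
$xr+(1-x)s=1$. With $c=xr$ this gives
\[
1-c=(1-x)s,\qquad rc\equiv r,\qquad sc\equiv0.
\]
Choose an exchange pair $(u,v)$ for $c$ and put $e=cu$. Then $(ru,sv)$
is an exchange pair for $x$, since
\[
xru=e,\qquad (1-x)sv=(1-c)v=1-e,\qquad rue=ru,\qquad sve=0.
\]
Multiplying $1=cu+(1-c)v$ on the left by $r$ and by $s$, we get
$r\equiv ru$ and $s\equiv sv$. So $(ru,sv)$ lifts the given pair.
\end{proof}

\begin{theor}\label{exchange}
A surjective inverse limit $R=\ilim R_n$ of exchange rings, unital or
not, is an exchange ring.
\end{theor}

\begin{proof}
Let $x=(x_n)\in R$. Choose an exchange pair $(r_1,s_1)$ for $x_1$, and
use Lemma \ref{exlift} to lift it successively to exchange pairs
$(r_n,s_n)$ for $x_n$. The strings $r=(r_n)\in R$ and $s=(s_n)\in1+R$
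form an exchange pair for $x$, as the equations hold in every
coordinate.
\end{proof}

\section{Bass Stable Rank}

For rows over a unital ring $R$ write $\row a\cdot\row x=\sum a_ix_i$,
and call $\row a$ (right) \emph{unimodular} if $\row a\cdot\row x=1$ for
some $\row x$. A \emph{reduction} of a unimodular row $(a_0,\row a)$ in
$R\times R^d$ is a pair of rows $(\row b,\row y)$ in $R^d$ with
\[
(\row a+a_0\row b)\cdot\row y=1.
\]
The \emph{Bass stable rank} $\bsr(R)$ is the least $m\ge1$ such that,
for all $d\ge m$, every unimodular row in $R^{d+1}$ has a reduction. It
is infinite if there is no such $m$.

\begin{lem}\label{srlift}
Let $\pi\colon R\to S$ be a surjective morphism of unital rings with
$\bsr(R)\le d$, and let $(a_0,\row a)\in R^{d+1}$ be unimodular. Every
reduction of $(\pi(a_0),\pi(\row a))$ lifts to a reduction of
$(a_0,\row a)$.
\end{lem}

\begin{proof}
Take any lift $(\row b,\row y)$ and put $\row a'=\row a+a_0\row b$, so
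that $t=1-\row a'\cdot\row y\in I$. The entries of $(a_0,\row a')$
generate the same right ideal as those of $(a_0,\row a)$, so we can
write $a_0x_0+\row a'\cdot\row x=1$. Then
\[
a_0x_0t+\row a'\cdot(\row xt+\row y)=t+(1-t)=1.
\]
Hence $(a_0x_0t,\row a')$ is unimodular, and has a reduction
$(\row c,\row w)$. The row
\[
\row a''=\row a'+a_0x_0t\,\row c=\row a+a_0(\row b+x_0t\,\row c)
\]
satisfies $\row a''\cdot\row w=1$ and $\row a''\equiv\row a'$. Therefore
$t'=1-\row a''\cdot\row y\in I$ and $\row a''\cdot(\row y+\row wt')=1$.
The required lift is $(\row b+x_0t\,\row c,\ \row y+\row wt')$.
\end{proof}

\begin{theor}\label{rank}
Let $R=\ilim R_n$ be a surjective inverse limit. If $\bsr(R_n)\le m$ for
every $n$, then $\bsr(R)\le m$.
\end{theor}

\begin{proof}
Let $d\ge m$. A unimodular row in $R^{d+1}$ has a unimodular image in
each $R_n^{d+1}$. Choose a reduction over $R_1$ and lift it successively
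by Lemma \ref{srlift}. The resulting strings form a reduction over $R$.
\end{proof}

\begin{corol}
For every surjective inverse limit $R=\ilim R_n$ we have
$\bsr(R)=\sup_n\bsr(R_n)$.
\end{corol}

\begin{proof}
It remains to recall why a surjection $\pi\colon R\to S$ cannot raise
the rank (cf.\ \cite{vas}). Let $d\ge\bsr(R)$, and let $(a_0,\row a)$
lift a unimodular row in $S^{d+1}$, say
$a_0x_0+t+\row a\cdot\row x=1$ with $t\in I$. If $(\row b,\row y)$ is a
reduction of $(a_0x_0+t,\row a)$, then $(\pi(x_0\row b),\pi(\row y))$ is
a reduction of the given row.
\end{proof}

For a ring without unit the rank is defined by means of unimodular rows
over $R^+$ with $a_0\in R$ and $\row a\in(1,0,\dots,0)+R^d$, and
reductions with $\row b\in R^d$; see \cite{vas}. The auxiliary rows used
above again have this form, so the same proofs apply when read in $R^+$.

\section{$QB$-Rings}

In a unital ring $R$ write $p\perp q$ if $pRq=qRp=0$. An element $u$ is
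\emph{quasi-invertible} if $(1-su)\perp(1-ut)$ for some $s,t$ in $R$.
Following \cite{app1}, we call $R$ a \emph{$QB$-ring} if for every
equation $xa+b=1$ in $R$ there is a $y$ in $R$ making $a+yb$
quasi-invertible.

We say that $v$ is a \emph{partial inverse} for $u$ if $uvu=u$. Every
quasi-invertible element has one, because the equation $(1-ut)u(1-su)=0$
reads $u=u(s+t-tus)u$. We need two elementary facts about partial
inverses. The first is a standard variant of \cite[Lemma 1]{bm}, and the
second comes from \cite[Theorem 2.3]{app1}.

\begin{lem}\label{partial}
Let $\pi\colon R\to S$ be a surjective morphism. If $u\in R$ has a
partial inverse and $uvu\equiv u$, then $u$ has a partial inverse
$v'\equiv v$.
\end{lem}

\begin{proof}
If $usu=u$, put $v'=v+s(u-uvu)s$. Then $uv'u=uvu+(u-uvu)=u$.
\end{proof}

\begin{lem}\label{quasi}
If $u$ is quasi-invertible and $uvu=u$, then $(1-vu)\perp(1-uv)$ and
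$vuv=v$. In particular, $v$ is quasi-invertible.
\end{lem}

\begin{proof}
Let $(1-su)\perp(1-ut)$. The orthogonality follows from
\[
1-vu=(1-su)(1-vu),\qquad 1-uv=(1-uv)(1-ut),
\]
and it gives $v-vuv=(1-vu)v(1-uv)=0$.
\end{proof}

The next lemma is the main step. It uses the identity
\begin{equation}\label{id}
1-\bigl(x+v(1-ax)\bigr)a=(1-va)(1-xa),
\end{equation}
valid for all $a$, $x$ and $v$.

\begin{lem}\label{core}
Let $\pi\colon R\to S$ be a surjective morphism, where $R$ is a unital
$QB$-ring. If $a,x\in R$ and $\pi(a)$ is quasi-invertible, then
$a+y(1-xa)$ is quasi-invertible for some $y$ in $I$.
\end{lem}

\begin{proof}
Choose $v$ with $ava\equiv a$ and put $x'=x+v(1-ax)$. The $QB$-property,
applied to the equation $ax'+(1-ax')=1$, yields a quasi-invertible
element
\[
w=x'+z(1-ax').
\]
Put $c=(1-za)(1-va)$. Using \eqref{id} twice we get $1-wa=c(1-xa)$.
Moreover,
\[
ac=(1-az)(a-ava)\in I.
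\]
Hence $awa\equiv a$, and Lemma \ref{quasi}, applied to $\pi(a)$ in $S$,
shows that $waw\equiv w$. By Lemma \ref{partial} the element $w$ has a
partial inverse $a'\equiv a$. Now $y=a'c$ lies in $I$, and
\[
u=a+y(1-xa)=a+a'(1-wa)
\]
satisfies $wu=wa+wa'-wa'wa=wa'$. Thus $wuw=w$, and $u$ is
quasi-invertible by Lemma \ref{quasi}.
\end{proof}

\begin{theor}\label{qb}
A surjective inverse limit $R=\ilim R_n$ of unital $QB$-rings is a
$QB$-ring.
\end{theor}

\begin{proof}
Let $xa+b=1$ in $R$. We construct strings $y=(y_n)$ and $v=(v_n)$ such
that each $u_n=a_n+y_nb_n$ is quasi-invertible with partial inverse
$v_n$. Suitable $y_1$ and $v_1$ exist because $R_1$ is a $QB$-ring.

Given $y_{n-1}$ and $v_{n-1}$, lift $y_{n-1}$ to $y'\in R_n$ and put
$a'=a_n+y'b_n$. Then $\pi_n(a')=u_{n-1}$ and $1-x_na'=(1-x_ny')b_n$. By
Lemma \ref{core} there is a $z$ in $\ker\pi_n$ such that
\[
u_n=a'+z(1-x_ny')b_n
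\]
is quasi-invertible. So we may take $y_n=y'+z(1-x_ny')$, which lifts
$y_{n-1}$. By Lemma \ref{partial} we can lift $v_{n-1}$ to a partial
inverse $v_n$ for $u_n$. This completes the induction.

Lemma \ref{quasi} gives $(1-v_nu_n)\perp(1-u_nv_n)$ in every $R_n$.
Hence $u=a+yb$ satisfies $(1-vu)\perp(1-uv)$ in $R$, and is
quasi-invertible.
\end{proof}

A ring $R$ without unit is called a $QB$-ring if, whenever $xa+b=1$ with
$a,x\in1+R$, some element of $a+Rb$ is quasi-invertible in $R^+$; see
\cite[4.2 and 4.4]{app1}. Theorem \ref{qb} holds for such rings with the
same proof, read in the unitizations. Indeed, if $a,x\in1+R$ in Lemma
\ref{core}, then $1-ax\in R$ and so $x'\in1+R$. The one application of
the $QB$-property there is thus still permitted.

\section{Multiplier Rings}

A ring $A$ is \emph{non-degenerate} if each of $aA=0$ and $Aa=0$ forces
$a=0$. A \emph{multiplier} $m$ of such a ring is a pair of additive maps
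$a\mapsto ma$ and $a\mapsto am$ on $A$ satisfying $m(ab)=(ma)b$,
$(ab)m=a(bm)$ and $a(mb)=(am)b$. The multipliers form a unital ring
$\M(A)$, which contains $A$ as an ideal.

Let $\pi\colon A\to B$ be a surjection of non-degenerate rings. If
$m\in\M(A)$ and $k\in\ker\pi$, then $\pi(a)\pi(mk)=\pi(am)\pi(k)=0$ for
all $a$. So $mk\in\ker\pi$, and likewise $km\in\ker\pi$. Hence $m$
induces a multiplier $\ol\pi(m)$ of $B$, and $\pi\mapsto\ol\pi$ respects
composition. In particular, for a surjective inverse limit $R=\ilim R_n$
of non-degenerate rings we can form $\M=\ilim\M(R_n)$, which contains
$R$ as an ideal.

\begin{prop}\label{mult}
With $R$ and $\M$ as above, let $J$ be an ideal of $R$ such that
$\rho_n(J)=R_n$ for all $n$. Then there is a natural isomorphism
\[
\M(J)\cong\{m\in\M\mid mJ+Jm\subset J\}.
\]
Thus $\M(J)\cong\M$ whenever $J$ is an ideal of $\M$. In particular,
$\M(\ilim R_n)\cong\ilim\M(R_n)$.
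\end{prop}

\begin{proof}
The ring $J$ is non-degenerate, as one sees in each coordinate. The
surjections $\rho_n|_J$ therefore induce a morphism $\M(J)\to\M$. The
image of a multiplier $m$ acts on $J$ as $m$ does, so this morphism is
injective and takes values in the displayed set. Conversely, a string
$(m_n)$ in that set restricts to a multiplier of $J$, which induces
$m_n$ on $R_n=\rho_n(J)$.
\end{proof}

For $\sigma$-unital rings, meaning rings with a countable approximate
unit, the last formula is \cite[Corollary 6.2]{pp}. Theorem 6.1 in the
arXiv version of \cite{pp} asserts for such rings that $\M(J)\cong\M$
without assuming that $J$ is an ideal of $\M$. That assumption cannot be
dropped.

\begin{exem}
Let $R_n=\bigoplus_{k\ge1}\mathbb Q[t]/(t^n)$, a $\sigma$-unital ring.
Then $R$ consists of the sequences in $\mathbb Q[[t]]$ that tend
$t$-adically to zero. Let $F$ be the ideal of finitely supported
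sequences, let $x=(t^k)_{k\ge1}$, and put $J=F+Rx+\mathbb Zx$. This
ideal of $R$ maps onto every $R_n$. An equation $\frac12x=f+rx+jx$ with
$f\in F$, $r\in R$ and $j\in\mathbb Z$ would give $\frac12=r_k+j$ for
all large $k$, which is impossible since $r_k\to0$. Hence $2$ is not
invertible in $\M(J)$, although it is invertible in $\M$.
\end{exem}

\end{document}
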